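\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Syl}{\mathrm{Syl}}\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GU}{\mathrm{GU}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Dih}{\mathrm{Dih}}
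\newcommand{\A}{\mathrm{A}}\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}\newcommand{\G}{\mathrm{G}}
\newcommand{\J}{\mathrm{J}}\newcommand{\M}{\mathrm{M}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Co}{\mathrm{Co}}\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\McL}{\mathrm{McL}}\newcommand{\HS}{\mathrm{HS}}
\newcommand{\HN}{\mathrm{HN}}\newcommand{\He}{\mathrm{He}}
\newcommand{\Ly}{\mathrm{Ly}}\newcommand{\Ru}{\mathrm{Ru}}
\newcommand{\Th}{\mathrm{Th}}\newcommand{\ON}{\mathrm{O'N}}
\newcommand{\Suz}{\mathrm{Suz}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Finite groups with a large extraspecial $p$-subgroup, $p$ odd}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
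For every odd prime $p$, we determine the finite groups $G$ which have a subgroup $Z$ of order $p$ such that $F^*(C_G(Z))$ is extraspecial. We also determine the socles of the almost simple groups with an arbitrary large $p$-subgroup. The proofs use the classification of the finite simple groups.
\end{abstract}
\maketitle

\section{Introduction}

Many finite simple groups have an involution whose centralizer has an extraspecial generalized Fitting subgroup. These groups are the subject of Timmesfeld's paper \cite{Tim}. The same phenomenon occurs at odd primes, both in groups of Lie type over prime fields and in sporadic groups, and it provides basic examples of the large subgroups of Meierfrankenfeld, Stellmacher and Stroth \cite{MSS}. Here a non-trivial $p$-subgroup $Q$ of a finite group $G$ is called \emph{large} if $Q=F^*(N_G(Q))$ and $N_G(U)\le N_G(Q)$ whenever $1\ne U\le Z(Q)$.

For $p=3$, a number of groups have been identified from such a subgroup. Suppose that $Z\le G$ has order $3$ and $Q=F^*(C_G(Z))$. Parker and Stroth \cite{PSF4} prove that $G\cong\F_4(2)$ or $\Aut(\F_4(2))$ provided $Q$ is extraspecial of order $3^5$, $C_G(Z)/Q$ has a normal subgroup $\Q_8\times\Q_8$ and $Z$ is not weakly closed in $Q$. There are theorems of the same kind for $\PSU_6(2)$ \cite{PS1}, for ${}^2\E_6(2)$ and $\Fi_{22}$ \cite{PSS}, for $\Fi_{23}$ and the Baby Monster \cite{PS3}, for $\Co_2$ \cite{PR} and for $\HN$ \cite{AstillHN}. Each of them prescribes the order of $Q$ and the approximate structure of $C_G(Z)/Q$. Astill \cite[Chapter 3]{Astill} studies a general hypothesis with $Q\cong 3^{1+4}_+$ and lists almost simple groups which satisfy it. When $Q\cong p^{1+2}_+$ is a Sylow subgroup, the possible fusion has been found by Ruiz and Viruel \cite{RV}.

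In this article the prime is any odd prime, $Q$ has any order, and nothing is assumed about $C_G(Z)/Q$.

\begin{definition}
Let $p$ be an odd prime, $G$ be a finite group and $Z\le G$ have order $p$. We call $(G,Z)$ an \emph{extraspecial pair of width $n$} if $F^*(C_G(Z))$ is extraspecial of order $p^{1+2n}$.
\end{definition}

In an extraspecial pair, $F^*(C_G(Z))$ is large and $Z$ is the centre of a Sylow $p$-subgroup of $G$. Conversely, the centre of a large extraspecial $p$-subgroup gives an extraspecial pair. Our first theorem extends the main theorem of \cite{PSF4}.

\begin{theorem}\label{MT}
Suppose that $(G,Z)$ is an extraspecial pair of width $n$ and that $Z$ is not weakly closed in $F^*(C_G(Z))$ with respect to $G$. Then either
\begin{enumerate}
\item $V=F^*(G)$ is elementary abelian of order $p^{n+1}$ and $\SL(V)\le G/V\le\GL(V)$; or
\item $G$ is one of the almost simple groups in Table~{\rm\ref{T1}}.
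\end{enumerate}
Conversely, all of these groups satisfy the hypothesis.
\end{theorem}

Our second theorem covers the remaining extraspecial pairs.

\begin{theorem}\label{WT}
Suppose that $(G,Z)$ is an extraspecial pair of width $n$ and that $Z$ is weakly closed in $F^*(C_G(Z))$ with respect to $G$. Then $N=O_{p'}(G)$ is nilpotent, $C_N(Z)=1$ and either
\begin{enumerate}
\item $G=NN_G(Z)$; or
\item $G/N$ is one of the almost simple groups in Table~{\rm\ref{T2}}.
\end{enumerate}
Every group in Table~{\rm\ref{T2}} occurs with $N=1$. It occurs with $N\ne1$ if and only if its socle is $\PSU_3(p)$, $\PSp_4(p)$, $\SL_2(8)$, $\Sp_6(2)$, ${}^2\B_2(32)$ or $\HS$.
\end{theorem}

\begin{table}[ht]
{\small
\begin{tabular}[t]{|c|l|c|}
\hline
$p$&$L$&$n$\\\hline
any&$\PSL_m(p)$, $m\ge3$&$m-2$\\
any&$\POm^\epsilon_m(p)$, $m\ge7$&$m-4$\\
$\ge5$&$\G_2(p)$&2\\
any&${}^3\D_4(p)$&4\\
any&$\F_4(p)$&7\\
any&$\E_6(p)$, ${}^2\E_6(p)$&10\\
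any&$\E_7(p)$&16\\
any&$\E_8(p)$&28\\\hline
\end{tabular}\quad
\begin{tabular}[t]{|c|l|c|}
\hline
$p$&$L$&$n$\\\hline
3&$\PSL_3(4)^\dagger$, ${}^2\F_4(2)'$, $\M_{12}$&1\\
&$\Omega_8^+(2)^\dagger$, $\F_4(2)$, $\HN$&2\\
&${}^2\E_6(2)$, $\Fi_{22}$&3\\
&$\Fi_{23}$, $\B$&4\\
&$\Fi_{24}'$&5\\
&$\M$&6\\\hline
5&$\Ru$, $\Th$&1\\
&$\HN$, $\Ly$, $\B$&2\\
&$\M$&3\\\hline
7&$\He$, $\ON$, $\Fi_{24}'$&1\\
&$\M$&2\\\hline
13&$\M$&1\\\hline
\end{tabular}}
\medskip
\caption{The groups in which $Z$ is not weakly closed in $Q$. All $G$ with $L\le G\le\Aut(L)$ are included, except that $\dagger$ requires $G/L\cong3$ or $\Sym(3)$.}\label{T1}
\end{table}

\begin{table}[ht]
{\small
\begin{tabular}{|c|l|c|c|}
\hline
$p$&$L$&$n$&$G$\\\hline
any&$\PSU_m(p)$, $m\ge3$&$m-2$&all\\
any&$\PSp_{2m}(p)$, $m\ge2$&$m-1$&all\\\hline
3&$\SL_2(8)$&1&$\Aut(L)$\\
&$\Sp_6(2)$, $\Omega_8^-(2)$, ${}^3\D_4(2)$&1&$L$\\
&$\PSU_6(2)$, $\McL$, $\Co_3$, $\Co_2$, $\Co_1$&2&all\\\hline
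5&${}^2\B_2(32)$&1&$\Aut(L)$\\
&$\HS$, $\McL$, $\Co_3$, $\Co_2$, $\Co_1$&1&all\\\hline
11&$\J_4$&1&$L$\\\hline
\end{tabular}}
\medskip
\caption{The groups in which $Z$ is weakly closed in $Q$. The last column specifies which $G$ with $L\le G\le\Aut(L)$ are included.}\label{T2}
\end{table}

Thus, when $p\ge17$ or $n\ge7$, the only socles which arise are groups of Lie type over $\GF(p)$. Among the groups in Theorem~\ref{MT} with $p=3$ and $n=2$, only $\F_4(2)$ and $\Aut(\F_4(2))$ have $|C_G(Z)|$ divisible by $2^6$, and so the statement proved in \cite{PSF4} is a special case.

Part of our argument does not need $Q$ to be extraspecial. A group $X$ has \emph{characteristic $p$} if $F^*(X)=O_p(X)$, and $G$ has \emph{parabolic characteristic $p$} if all its $p$-local subgroups of index prime to $p$ have characteristic $p$.

\begin{theorem}\label{PT}
Suppose that $p$ is an odd prime and $L$ is a non-abelian simple group of order divisible by $p$. Then $L$ is the socle of an almost simple group of parabolic characteristic $p$ if and only if one of the following holds.
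\begin{enumerate}
\item $L$ is of Lie type in characteristic $p$.
\item $T\in\Syl_p(L)$ is cyclic and $C_L(\Omega_1(T))=T$.
\item $L\cong\PSL_p^\epsilon(q)$ with $q-\epsilon=p^a$ and $a\ge1$.
\item $L\cong\Alt(m)$ with $p^a\le m\le p^a+2$ and $a\ge2$.
\item $(L,p)$ appears in Table~{\rm\ref{T1}} or Table~{\rm\ref{T2}}.
\item $p=3$ and $L\cong\PSU_9(2)$, $\M_{11}$, $\J_3$ or $\Th$, or $p=5$ and $L\cong{}^2\F_4(2)'$.
\end{enumerate}
The socles of the almost simple groups with a large $p$-subgroup are obtained from this list by omitting $\G_2(3^a)$ and $\PSU_9(2)$ when $p=3$, and the groups in {\rm(iv)} with $p^a>9$.
\end{theorem}

We stress that, unlike the proof in \cite{PSF4}, our proofs depend on the classification of the finite simple groups. We need it only to know that the one simple group $F^*(G/O_{p'}(G))$ is a known simple group. So our theorems are available for $\mathcal K$-groups, and they say exactly which groups a classification-free treatment would have to find, but they do not supply such a treatment.

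In Section~2 we collect background results. Section~3 is elementary and reduces the study of extraspecial pairs to almost simple groups. In Section~4 we restrict the socle, assuming only that certain $p$-central elements have centralizers of characteristic $p$. The main point is that, in a group of Lie type in characteristic other than $p$, these elements are regular unless $p=3$ and the group is defined over $\GF(2)$. Section~5 decides which almost simple groups give extraspecial pairs, and Section~6 divides them between the two tables. Section~7 deals with the action of $Z$ on $O_{p'}(G)$. The proofs are assembled in Section~8.

Apart from algebraic groups, which are printed in bold, all groups are finite. Names of sporadic groups and shapes of extensions are as in the Atlas \cite{Atlas}. We write $\PSL^+=\PSL$ and $\PSL^-=\PSU$, and $X^\#$ is the set of non-identity elements of $X$. A subgroup $Z$ of $Q\le G$ is \emph{weakly closed} in $Q$ if it is the only $G$-conjugate of $Z$ contained in $Q$. Throughout, $p$ is an odd prime.

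\section{Preliminaries}

In a group of characteristic $p$, subnormal subgroups and centralizers of $p$-subgroups again have characteristic $p$ (see \cite[Section 31]{Asch}). We use this without further comment.

\begin{lemma}\label{charp}
Suppose that $1\ne S\in\Syl_p(G)$.
\begin{enumerate}
\item $G$ has parabolic characteristic $p$ if and only if $C_G(z)$ has characteristic $p$ for all $z\in Z(S)$ of order $p$.
\item If $Q\le S$ is large, then $Z(S)\le C_G(Q)=Z(Q)$. For $y\in Z(Q)^\#$, the group $C_G(y)$ normalizes $Q$ and has characteristic $p$. In particular, $G$ has parabolic characteristic $p$.
\item If $|Z|=p$ and $Q=F^*(C_G(Z))$ is a $p$-group with cyclic centre, then $Q$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
One implication in (i) is clear. For the other, a non-trivial normal subgroup $U$ of $S$ contains some $z\in Z(S)$ of order $p$. So $C_G(U)=C_{C_G(z)}(U)$ has characteristic $p$, and then so does $N_G(U)$. Part (ii) follows from the definition and (i). In (iii) we have $C_G(Q)=Z(Q)$ and $Z=\Omega_1(U)$ for all $1\ne U\le Z(Q)$. Hence $N_G(U)\le N_G(Z)=N_G(Q)$. As $|N_G(Z):C_G(Z)|$ is prime to $p$, we also have $Q=O_p(N_G(Q))$.
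\end{proof}

\begin{lemma}\label{degree}
Suppose that $Q\le X$ is extraspecial of order $p^{1+2n}$ with centre $Z$. Let $W$ be a faithful $X$-module in characteristic other than $p$ whose (Brauer) character $\chi$ is rational on $Z$.
\begin{enumerate}
\item $\dim[W,Z]$ is a positive multiple of $(p-1)p^n$.
\item If $Z$ is not weakly closed in $Q$, then $\dim W\ge(p^2-1)p^{n-1}$.
\item If $Z$ is not weakly closed in $Q$ and $N_X(Q)$ is transitive on the subgroups of order $p$ of $Q/Z$, then $\dim W\ge|Q|-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $p-1$ faithful irreducible characters of $Q$ have degree $p^n$ and occur equally often in $\chi$. This is (i). Let $Y\ne Z$ be a conjugate of $Z$ in $Q$ and put $V=ZY$. The subgroups of order $p$ of $V$ other than $Z$ are $Q$-conjugate, so all $p+1$ subgroups of order $p$ are conjugate to $Z$. A non-trivial linear character of $V$ is non-trivial on exactly $p$ of them. Hence $p\dim[W,V]=(p+1)\dim[W,Z]$ and (ii) follows. In (iii), $\chi$ is constant on $Q^\#$, and so every non-trivial irreducible character of $Q$ occurs in $\chi$.
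\end{proof}

\begin{lemma}\label{HH}
Let $p$, $s$ and $u$ be distinct primes. Suppose that $Z$ has order $p$ and acts non-trivially on a $u$-group $R$, and that $W$ is a faithful $\GF(s)RZ$-module with $C_W(Z)=0$. Then $u=2$ and $p$ is a Fermat prime.
\end{lemma}

\begin{proof}
See \cite[36.2]{Asch}.
\end{proof}

\begin{notation}\label{lie}
A simple group of Lie type in characteristic $r$ is written as $L=\bG^\sigma/Z(\bG^\sigma)$, where $\bG$ is a simply connected simple algebraic group and $\sigma$ is a Steinberg endomorphism commuting with the standard Frobenius map $\varphi$ over $\GF(r)$. We let $\ell$ be the rank and $h$ the Coxeter number of $\bG$, and set $d=|Z(\bG^\sigma)|$. The level $q$ is the absolute value of the eigenvalues of $\sigma$ on the character group of a $\sigma$-stable maximal torus.
\end{notation}

Thus $d\le\ell+1$, and the Suzuki and Ree groups are defined over $\GF(q^2)$. We regard $\Sp_4(2)'$, $\G_2(2)'$ and ${}^2\G_2(3)'$ as $\PSL_2(9)$, $\PSU_3(3)$ and $\SL_2(8)$, and we treat ${}^2\F_4(2)'$ with the sporadic groups. So $q\ge2$. Let $m_1,\dots,m_\ell$ be the coefficients of the highest root and put $m_0=1$. These numbers label the nodes of the extended Dynkin diagram and have sum $h$. The integers $s_i$ in the next lemma are the Kac coordinates (see \cite{Serre}).

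\begin{lemma}\label{kac}
Suppose that $p\ne r$, $x\in\bG$ and $x^p\in Z(\bG)$. Then $C_\bG(x)$ is connected and reductive. There are integers $s_i\ge0$ with $\sum_{i=0}^\ell m_is_i=p$ such that the nodes with $s_i=0$ span the Dynkin diagram of $C_\bG(x)$. In particular, if $C_\bG(x)$ is a torus, then $p\ge h$.
\end{lemma}

\begin{proof}
The first statement is Steinberg's connectedness theorem \cite{St}. Put $x$ in a maximal torus and fix a primitive $p$th root of unity $\zeta$. There is a coweight $\lambda$ with $\alpha(x)=\zeta^{\langle\alpha,\lambda\rangle}$ for all roots $\alpha$. The roots of $C_\bG(x)$ are those which take an integer value on $\lambda/p$. Using the affine Weyl group, we may move $\lambda/p$ into the closed fundamental alcove, and then the walls containing $\lambda/p$ give a base for these roots. Take $s_i=\langle\alpha_i,\lambda\rangle$ for the simple roots $\alpha_i$, and $s_0=p-\sum_{i\ge1}m_is_i$.
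\end{proof}

\begin{lemma}\label{root}
Suppose that $L$ is of Lie type in characteristic $p$, but is not of type $\A_1$ or ${}^2\G_2$ and is not $\G_2(3^a)$. Let $T\in\Syl_p(L)$. Then $R=Z(T)$ is a long root subgroup of order $q$, distinct conjugates of $R$ meet trivially and $P=N_L(R)$ is parabolic. Furthermore, $O_p(P)$ is special with centre $R$ and has order $q^{1+2n}$, where $n$ is given for each type in Tables~{\rm\ref{T1}} and~{\rm\ref{T2}}.
\end{lemma}

\begin{proof}
This is standard. See \cite[Theorem 3.3.1]{GLS3} and \cite[Sections 3 and 4]{CKS}.
\end{proof}

We finish this section with the facts that we need about the sporadic groups. A similar inspection is made by Flores and Foote in \cite{FF}.

\begin{table}[ht]
{\footnotesize
\begin{tabular}[t]{|c|l|l|}
\hline
$p$&$L$&$N_L(Z(T))$\\\hline
3&${}^2\F_4(2)'$&$3^{1+2}_+.\Dih(8)$\\
&$\M_{12}$&$3^{1+2}_+.2^2$\\
&$\McL$&$3^{1+4}_+.2.\Sym(5)$\\
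&$\Co_3$&$3^{1+4}_+.4.\Sym(6)$\\
&$\Co_2$&$3^{1+4}_+.2^{1+4}.\Sym(5)$\\
&$\Co_1$&$3^{1+4}_+.\Sp_4(3).2$\\
&$\HN$&$3^{1+4}_+.4.\Alt(5)$\\
&$\Fi_{22}$&$3^{1+6}_+.2^{3+4}.3^2.2$\\
&$\Fi_{23}$&$3^{1+8}_+.2^{1+6}.3^{1+2}.2.\Sym(4)$\\
&$\B$&$3^{1+8}_+.2^{1+6}.\SU_4(2).2$\\
&$\Fi_{24}'$&$3^{1+10}_+.\SU_5(2).2$\\
&$\M$&$3^{1+12}_+.2.\Suz.2$\\\hline
11&$\J_4$&$11^{1+2}_+.(5\times2.\Sym(4))$\\\hline
13&$\M$&$13^{1+2}_+.(3\times4.\Sym(4))$\\\hline
\end{tabular}\quad
\begin{tabular}[t]{|c|l|l|}
\hline
$p$&$L$&$N_L(Z(T))$\\\hline
5&$\HS$&$5^{1+2}_+.8.2$\\
&$\McL$&$5^{1+2}_+.3.8$\\
&$\Co_3$&$5^{1+2}_+.24.2$\\
&$\Co_2$, $\Th$&$5^{1+2}_+.4.\Sym(4)$\\
&$\Co_1$&$5^{1+2}_+.\GL_2(5)$\\
&$\Ru$&$5^{1+2}_+.[2^5]$\\
&$\HN$&$5^{1+4}_+.2^{1+4}.5.4$\\
&$\Ly$&$5^{1+4}_+.4.\Sym(6)$\\
&$\B$&$5^{1+4}_+.2^{1+4}.\Alt(5).4$\\
&$\M$&$5^{1+6}_+.2.\J_2.4$\\\hline
7&$\He$&$7^{1+2}_+.(3\times\Sym(3))$\\
&$\ON$&$7^{1+2}_+.(3\times\Dih(8))$\\
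&$\Fi_{24}'$&$7^{1+2}_+.(6\times\Sym(3))$\\
&$\M$&$7^{1+4}_+.(3\times2.\Sym(7))$\\\hline
\end{tabular}}
\medskip
\caption{Some subgroups of characteristic $p$ in the sporadic groups.}\label{T3}
\end{table}

\begin{lemma}\label{spor}
Suppose that $L$ is sporadic or ${}^2\F_4(2)'$ and that $T\in\Syl_p(L)$ is not cyclic. Then one of the following holds.
\begin{enumerate}
\item $(L,p)$ is in Table~{\rm\ref{T3}}, and $(G,Z(T))$ is an extraspecial pair whenever $L\le G\le\Aut(L)$.
\item $(L,p)$ is $(\M_{11},3)$, $(\J_3,3)$ or $({}^2\F_4(2)',5)$. Here $|Z(T)|=p^2$, $T=F^*(C_L(z))$ for all $z\in Z(T)^\#$, and $T$ is large.
\item $(L,p)=(\Th,3)$ and $|Z(T)|=3$. The subgroup $F^*(C_L(Z(T)))$ is large but not extraspecial.
\item For some $z\in Z(T)$ of order $p$, $C_L(z)$ does not have characteristic $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take the normalizers of subgroups of prime order from \cite[Tables 5.3a--z]{GLS3} and \cite{Atlas}. In the following cases the centralizer of some $p$-central element has a component or, for $\M_{22}$, a normal fours group:
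\begin{itemize}
\item $p=3$ and $L$ is $\M_{22}$, $\M_{23}$, $\M_{24}$, $\J_2$, $\J_4$, $\HS$, $\Suz$, $\He$, $\Ru$, $\ON$ or $\Ly$;
\item $p=5$ and $L$ is $\J_2$, $\Suz$, $\He$, $\Fi_{22}$, $\Fi_{23}$ or $\Fi_{24}'$;
\item $p=7$ and $L$ is $\Co_1$, $\Th$ or $\B$; and
\item $p=11$ and $L=\M$.
\end{itemize}
These give (iv), and the remaining pairs are those named in (i), (ii) and (iii).

In Table~\ref{T3}, $Q=F^*(C_L(Z(T)))$ is extraspecial. As $|\Out(L)|\le2$, either $C_G(Q)=Z(T)$, which gives (i), or $C_G(Q)=Z(T)\times\langle t\rangle$ for an involution $t\notin L$. In the latter case $t$ centralizes $T$, and the centralizer orders in \cite{Atlas} show that there is no such involution.

In (ii), $C_L(z)$ is $3\times\Sym(3)$, $T$ and $5\times\Dih(10)$ respectively. So $T$ is the unique Sylow $p$-subgroup of $C_L(U)$ whenever $1\ne U\le Z(T)$, and $T$ is large.

For $\Th$ we use the description in \cite[Section 5]{vB}. The group $Z=Z(T)$ has order $3$, and $T$ lies in maximal subgroups $N_L(Z)$ and $N_L(V)$, with $|V|=9$, both of shape $[3^9].\GL_2(3)$ and of characteristic $3$. Moreover $Q=O_3(N_L(Z))$ and $C_T(Z_2(T))$ are distinct maximal subgroups of $T$. Hence $Z(Q)\cap Z_2(T)=Z$, so $Z(Q)=Z$ and $Q$ is large by Lemma~\ref{charp}(iii). Choose $g\in N_L(V)$ with $Z^g\ne Z$. Then $|C_Q(Z^g)|\ge3^8$ and so $|Q\cap Q^g|\ge3^7$. If $Q$ were extraspecial, then $(Q\cap Q^g)'\le Z\cap Z^g=1$, whereas abelian subgroups of $Q$ would have order at most $3^5$. This proves (iii).
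\end{proof}

\section{Reduction to almost simple groups}

In this section $(G,Z)$ is an extraspecial pair of width $n$, $Q=F^*(C_G(Z))$ and $Q\le S\in\Syl_p(G)$. By Lemma~\ref{charp}, $Q$ is large and
$$Z=Z(Q)=C_G(Q)=Z(S).$$

\begin{lemma}\label{core}
Let $N=O_{p'}(G)$ and $\ov G=G/N$.
\begin{enumerate}
\item $C_N(Z)=1$ and $N$ is nilpotent.
\item $(\ov G,\ov Z)$ is an extraspecial pair with $F^*(C_{\ov G}(\ov Z))=\ov Q$, and $\ov Z$ is weakly closed in $\ov Q$ if and only if $Z$ is weakly closed in $Q$.
\item If $Z$ is not weakly closed in $Q$, then $N=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $C_N(Z)\le O_{p'}(C_G(Z))=1$, so $N$ is nilpotent by Thompson's theorem on fixed point free automorphisms. By coprime action, $C_{\ov G}(\ov Z)=\ov{C_G(Z)}\cong C_G(Z)$. If $Y\le Q$ and $\ov Y=\ov{Z^g}$, then $Y$ and $Z^g$ are conjugate in $NY$ by Sylow's theorem. This proves (i) and (ii). If $Z\ne Z^g\le Q$, then all the subgroups of order $p$ in $ZZ^g$ are conjugate to $Z$. Their centralizers in $N$ generate $N$, and so $N=1$.
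\end{proof}

\begin{lemma}\label{affine}
If $O_p(G)\ne1$ and $Z$ is not normal in $G$, then $G$ is as in Theorem~{\rm\ref{MT}(i)}. Conversely, every such group satisfies the hypothesis of Theorem~{\rm\ref{MT}}.
\end{lemma}

\begin{proof}
Let $V$ be a minimal normal subgroup of $G$ in $Z(O_p(G))$. As $V\cap Z(S)\ne1$, we have $Z<V$. So $C_G(V)$ is normal in $C_G(Z)$ and
$$O_p(G)=O_p(C_G(V))=F^*(C_G(V))=C_Q(V).$$
Now $\Phi(O_p(G))\le Z$ and $Z$ is not normal, so $C_Q(V)$ is abelian. As $Q$ is extraspecial, it follows that $V=C_Q(V)$ has order $p^{n+1}$, and then $C_G(V)=V$. Furthermore, $Q/V$ has order $p^n$, and so it is the full group of transvections of $V$ with centre $Z$. Consequently, in the projective space of $V$, a line containing two conjugates of $Z$ consists of conjugates of $Z$. As these conjugates span $V$, every point is conjugate to $Z$. Hence $G/V$ contains all transvections, and so contains $\SL(V)$.

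Conversely, let $G$ be as in Theorem~\ref{MT}(i) and let $Z\le V$ have order $p$. Then $Q=F^*(C_G(Z))$ is the preimage of the group of transvections with centre $Z$, and $Z(Q)=Z=[V,Q]$. If $n$ is odd, then $-1\in\SL(V)$, so $G$ splits over $V$ and $Q/Z$ is abelian. If $n$ is even, an involution in $C_G(Z)$ inverts both $V/Z$ and $Q/V$. It has no non-trivial fixed points on $Q/Z$, which is again abelian. Thus $Q'=Z(Q)=Z$ and $Q$ is extraspecial. As $V\le Q$, $Z$ is not weakly closed in $Q$.
\end{proof}

\begin{lemma}\label{simple}
If $O_p(G)=O_{p'}(G)=1$, then $F^*(G)$ is a non-abelian simple group containing $Z$.
\end{lemma}

\begin{proof}
The group $E=F^*(G)$ is a direct product of non-abelian simple groups of order divisible by $p$, and so $Z=Z(S)\le E$. Choose a component $L$ on which a generator of $Z$ has a non-trivial projection $y$. Then $y\in Z(C_E(Z))$, whence $y\in O_p(C_G(Z))=Q$. Suppose that $x\in Q$ does not normalize $L$. As $p$ is odd, $L$, $L^x$ and $L^{x^2}$ are distinct. So $[y,x,x]\ne1$, although $Q$ has class $2$. Hence $Q$ normalizes $L$, and the non-trivial normal subgroup $Q\cap L$ of $Q$ contains $Z$. Any other component of $G$ would now be a component of $C_G(Z)$. Therefore $E=L$.
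\end{proof}

\section{The possible socles}

In this section we work under the following hypothesis. It holds if $G$ is almost simple of parabolic characteristic $p$ and $p$ divides the order of its socle. In particular, it holds in the situation of Lemma~\ref{simple}, with $Z_0=Z$.

\begin{hypothesis}\label{hyp}
$G$ is almost simple with socle $L$, $S\in\Syl_p(G)$, $T=S\cap L\ne1$ and $Z_0=\Omega_1(Z(S))\cap L$. For all $z\in Z_0^\#$, the group $C_L(z)$ has characteristic $p$.
\end{hypothesis}

Notice that $Z_0\ne1$. If $T$ is cyclic, then a $p'$-element of $C_L(Z_0)$ centralizes $O_p(C_L(Z_0))$ and so is trivial. Hence $C_L(Z_0)=T$ in this case.

\begin{lemma}\label{alt}
If $L=\Alt(m)$, $m\ne6$ and $T$ is not cyclic, then $p^a\le m\le p^a+2$ for some $a\ge2$. For such $m$, $Z(T)$ has order $p$ and $C_L(Z(T))$ has characteristic $p$. The group $O_p(C_L(Z(T)))$ is $3\wr3$ if $p^a=9$, and otherwise is generated by $p^{a-1}$ disjoint $p$-cycles.
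\end{lemma}

\begin{proof}
Here $S=T$. Each orbit of $T$ of length $p^a>1$ is the support of some $z\in Z_0$, and $\Alt(m-p^a)$ is normal in $C_L(z)$. So $m-p^a\le2$, or $m-p^a=3=p$. In the second case the remaining three points form an orbit, and applying the same argument to this orbit gives $m=6$. Thus $m\le p^a+2$, and $a\ge2$ as $T$ is not cyclic. For such $m$, the cycles of $z$ generate a self-centralizing normal subgroup of $C_L(z)$ with quotient $\Alt(p^{a-1})$ or $\Sym(p^{a-1})$. The other statements follow.
\end{proof}

For the next three lemmas, $L$ is of Lie type in characteristic $r\ne p$ and we use Notation~\ref{lie}. For $z\in Z_0^\#$, let $\hat z\in\bG^\sigma$ be a $p$-element which maps to $z$ and set $\bC=C_\bG(\hat z)$. The image of $\bC^\sigma$ in $L$ is normal in $C_L(z)$, and the quotient embeds in $Z(\bG^\sigma)$. We say that $z$ is \emph{regular} if $\bC$ is a torus.

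\begin{lemma}\label{nonreg}
If $z\in Z_0^\#$ is not regular, then $p=3$ and $q=2$. Furthermore, each simple component of $\bC$ is $\sigma$-stable, with fixed point group of type $\A_1(2)$ or ${}^2\A_2(2)$.
\end{lemma}

\begin{proof}
A $\sigma$-orbit of length $k$ on the simple components of $\bC$ gives a normal subgroup $K$ of $\bC^\sigma$ which is of Lie type in characteristic $r$ and has level $q^k$ \cite[Theorem 4.2.2]{GLS3}. Its image in $L$ is subnormal in $C_L(z)$ and so has characteristic $p$. An insoluble group of Lie type has a component. Hence $K$ has type $\A_1(2)$, $\A_1(3)$, ${}^2\A_2(2)$ or ${}^2\B_2(2)$. The groups of type $\A_1(3)$ have characteristic $2$, and ${}^2\B_2(2)$ has level $\sqrt2<q$. The other two types have level $2$ and characteristic $3$.
\end{proof}

\begin{lemma}\label{reg}
Suppose that every $z\in Z_0^\#$ is regular. Then $p\ge h$ and either
\begin{enumerate}
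\item $p$ divides neither $d$ nor $|\Aut(L):L\langle\varphi\rangle|$, and $T$ is cyclic; or
\item $L\cong\PSL_p^\epsilon(q)$ with $q-\epsilon=p^a>1$, $C_L(z)=T$ and $|T'|=(q-\epsilon)^{p-1}/p^2$.
\end{enumerate}
Furthermore, every simple group $\PSL_p^\epsilon(q)$ with $q-\epsilon=p^a>1$, other than $\PSL_3(4)$, has a large Sylow $p$-subgroup with centre of order $p$.
\end{lemma}

\begin{proof}
Lemma~\ref{kac} gives $p\ge h$. Fix $z\in Z_0^\#$.

Suppose that $p$ does not divide $d$. As $p\ge h$, we do not have $p=3$ with $\bG$ of type $\D_4$. So $L\langle\varphi\rangle$ has index prime to $p$ in $\Aut(L)$ by \cite[Theorem 2.5.12]{GLS3}, and we may assume that it contains $S$. Identify $T$ with the unique Sylow $p$-subgroup of its preimage in $\bG^\sigma$. Then $T$ lies in the maximal torus $\bC=C_\bG(z)$.

Let $x\in S$. It is induced by an endomorphism $\psi$ of $\bG$ which is the product of some $\varphi^k$ and an inner automorphism. As $\psi$ fixes $z$, it stabilizes $\bC$. Now $\bC$ is conjugate to a torus on which $\varphi$ is the $r$th power map. Hence there is $y\in N_\bG(\bC)$ with $\psi(t)=(t^{r^k})^y$ for all $t\in\bC$. On elements of order $p$ in $\bC$, the map $\psi^{p-1}$ is therefore conjugation by $y^{p-1}$. Applying this to $z$ gives $y^{p-1}\in\bC$. So $x^{p-1}$, and with it $x$, centralizes $\Omega_1(T)$. Thus $Z_0=\Omega_1(T)$. Since every element of $Z_0^\#$ is regular, any root of $\bC$ embeds $Z_0$ in the multiplicative group of a field. Therefore $T$ is cyclic.

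Suppose that $p$ divides $d$. Then $p\ge h$ forces $\bG^\sigma=\SL_p^\epsilon(q)$ with $p$ dividing $q-\epsilon$. The eigenvalues of $\hat z$ are distinct, their ratios are $p$th roots of unity and their product is $1$. So they are exactly the $p$th roots of unity, and $\hat z$ is diagonal with respect to some basis, which is orthonormal if $\epsilon=-$. Hence $C_L(z)=D\langle\pi\rangle$, where $D$ is the image of the diagonal subgroup and $\pi$ permutes the basis cyclically. As $D$ is abelian and normal of order $(q-\epsilon)^{p-1}/p$, we see that $q-\epsilon$ is a power of $p$ and $C_L(z)=T$. A direct calculation gives $C_D(\pi)=\langle z\rangle$, so $T'=[D,\pi]$ has order $|D|/p$.

The calculation of $C_L(z)$ is valid whenever $q-\epsilon=p^a>1$. Unless $L\cong\PSL_3(4)$, we have $|D|>p$, so $C_L(z)$ is a $p$-group with centre $\langle z\rangle$. The last statement now follows from Lemma~\ref{charp}.
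\end{proof}

\begin{lemma}\label{GF2}
Suppose that $p=3$ and $q=2$. Then $L$ is one of $\SL_3(2)$, $\SL_4(2)\cong\Alt(8)$, $\SU_4(2)\cong\PSp_4(3)$,
$$\PSU_6(2),\ \PSU_9(2),\ \Sp_6(2),\ \Omega_8^\pm(2),\ {}^3\D_4(2),\ \F_4(2)\ \text{ or }\ {}^2\E_6(2).$$
If $L=\Omega_8^+(2)$, then $3$ divides $|G/L|$ and $C_L(z)\cong\GU_3(2)\times3$ for $z\in Z_0^\#$.
\end{lemma}

\begin{proof}
Let $z\in Z_0^\#$. By Lemma~\ref{nonreg}, $C_L(z)$ is soluble. If $L=\SL_m(2)$, then $C_L(z)\cong\GL_k(4)\times\GL_{m-2k}(2)$ for some $k\ge1$, and so $m\le4$.

Let $L=\PSU_m(2)$ with $m\ge5$. If $\hat z^3\ne1$, then the centralizer of $\hat z$ in $\GU_m(2)$ is the insoluble group $\GU_{m/3}(8)$. So $\hat z^3=1$. The eigenspaces of $\hat z$ are non-degenerate and have dimension at most $3$, whence $m\le9$. If $m\in\{5,7,8\}$, then $S=T$ and $L\cong\PGU_m(2)$. As $T$ is monomial, it stabilizes a non-degenerate subspace of dimension $4$, $6$ or $6$ respectively. A transformation which is a non-trivial scalar on this subspace and is trivial on its orthogonal complement gives an element of $Z_0^\#$ with insoluble centralizer. Hence $m\in\{6,9\}$.

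Let $L$ be $\Sp_{2m}(2)$ with $m\ge3$ or $\Omega^\pm_{2m}(2)$ with $m\ge4$, and let $W$ be the natural module. Then $C_L(z)\cong\GU_k(2)\times L_0$, where $2k=\dim[W,z]$ and $L_0$ is $\Sp(C_W(z))$ or $\Omega(C_W(z))$. So $k\le3$, and either $\dim C_W(z)\le2$ or $L_0=\Omega_4^+(2)$. Besides $\Sp_6(2)$ and $\Omega_8^-(2)$, this leaves $\Sp_8(2)$, $\Omega_8^+(2)$ and $\Omega_{10}^-(2)$. In these three groups $T$ lies in
$$\Sp_6(2)\times\Sp_2(2),\quad\Omega_6^-(2)\times\Omega_2^-(2)\quad\text{and}\quad\Omega_6^-(2)\times\Omega_4^+(2)$$
respectively, and $Z(T)$ meets the second factor non-trivially. Hence $Z_0\ne\Omega_1(Z(T))$ and $S>T$. This forces $L=\Omega_8^+(2)$. The non-trivial elements of $Z(T)$ then have $k=1$, $3$ or $4$, and so $k=3$ for $z$.

Finally, let $\bG$ have type $\E_6$, $\E_7$ or $\E_8$ and apply Lemma~\ref{kac}. The three neighbours of the branch node have $m_i\ge2$, so at most one of them has $s_i\ne0$. As $\bC$ has no component of rank greater than $2$, the branch node has $s_i\ne0$. Its label is $3$, $4$ or $6$ respectively. Thus $\bG$ has type $\E_6$ and $\bC$ is a product of three groups of type $\A_2$. By Lemma~\ref{nonreg} each has fixed points of type ${}^2\A_2(2)$, so $\sigma$ acts trivially on the centre of each. Hence $\sigma$ centralizes $Z(\bG)\le Z(\bC)$. So $d=3$ and $L={}^2\E_6(2)$.
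\end{proof}

\begin{lemma}\label{list}
If Hypothesis~{\rm\ref{hyp}} holds, then $L$ is listed in Theorem~{\rm\ref{PT}(i)--(vi)}.
\end{lemma}

\begin{proof}
We have dealt with cyclic $T$, and $\Alt(6)\cong\PSL_2(9)$. By the classification of the finite simple groups, all other cases are covered by Lemma~\ref{spor} and Lemmas~\ref{alt} to~\ref{GF2}.
\end{proof}

\section{The structure of $C_G(Z)$}

We now decide which almost simple groups $G$ give extraspecial pairs. We keep the notation $L$, $S$, $T$ and $Q=F^*(C_G(Z))$. Recall that in an extraspecial pair $Z=Z(S)\le L$, Hypothesis~\ref{hyp} holds and $Q\cap L=O_p(C_L(Z))$. We say that $G$ \emph{occurs} if $(G,Z(S))$ is an extraspecial pair.

\begin{lemma}\label{defining}
Suppose that $L$ is of Lie type in characteristic $p$. Then $G$ occurs if and only if $q=p$ and $L$ is neither $\PSL_2(p)$ nor $\G_2(3)$. In this case $Z$ is a long root subgroup and $Q=O_p(N_L(Z))$.
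\end{lemma}

\begin{proof}
Assume that $G$ occurs. If $L$ has type $\A_1$ or ${}^2\G_2$, then distinct Sylow $p$-subgroups of $L$ meet trivially, so $T\le Q$. In the Ree groups $T$ has class $3$, which is impossible. In $\PSL_2(q)$ the group $T$ is abelian, so $Q$ induces a non-trivial $p$-group of field automorphisms on $T\cong\GF(q)$. Then $|Q'|\ge q^{1-1/p}\ge p^{p-1}>p$, which is also impossible. In $\G_2(3^a)$, $Z(T)$ is the product of a long and a short root subgroup. Both are normalized by $S$, so $Z(S)$ is not cyclic. Therefore Lemma~\ref{root} applies. We have $Z\le R$, $C_L(Z)\le P$ and $O_p(P)\le Q$. Hence $R=O_p(P)'\le Z$ and $q=p$.

Conversely, assume that Lemma~\ref{root} applies with $q=p$, and put $Z=R$ and $U=O_p(P)$. By the Borel--Tits theorem \cite[Corollary 3.1.4]{GLS3}, $N_G(Z)$ has characteristic $p$. So $Q=O_p(N_G(Z))$ and $[P,Q]\le Q\cap L=U$. Suppose that $x\in Q\setminus U$. Then $p$ divides $|\Out(L)|$, so $L$ is $\POm_8^+(3)$ or ${}^3\D_4(3)$. As $x$ centralizes $P/U$, it normalizes the Borel subgroup $B=N_L(T)$ and every subgroup between $B$ and $P$, and it centralizes $B/T$. But in the first case $x$ permutes the three minimal parabolic subgroups between $B$ and $P$ transitively. In the second case it acts as a non-trivial field automorphism on $B/T\cong\GF(27)^\times\times\GF(3)^\times$. Hence $Q=U$, which is extraspecial.
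\end{proof}

\begin{lemma}\label{cyclic}
Suppose that $T\ne1$ is cyclic. Then $G$ occurs if and only if $p=3$ and $G\cong\Aut(\SL_2(8))$, or $p=5$ and $G\cong\Aut({}^2\B_2(32))$.
\end{lemma}

\begin{proof}
Assume that $G$ occurs. Then $C_L(Z)=T<Q$. So $|T|\le p^2$ and $p$ divides $|\Out(L)|$. It follows that $L$ is of Lie type, and $r\ne p$ by Lemma~\ref{defining}. As $C_L(Z)$ has order prime to $r$, the elements of $Z^\#$ are regular and Lemma~\ref{reg}(i) holds. Hence $p$ divides the order of $\varphi$ on $L$. Since $T$ is the image of the maximal torus $\bC^\sigma$, we have
$$(q-1)^\ell\le|\bC^\sigma|\le dp^2.$$

Suppose that $L$ is not a Suzuki or Ree group. Then $q$ is a $p$th power. If $\ell\ge2$, then $(q-1)^\ell/d\ge(2^p-1)^2/3>p^2$. So $\ell=1$, and $q-1\le(2,q-1)p^2$ gives $p=3$ and $q=8$. If $L$ is a Suzuki or Ree group, then $d=1$, $\ell\ge2$ and $q^2$ is a $p$th power. So $2^p\le q^2\le(p+1)^2$. As $p\ge h\ge4$, we get $p=5$, $h=4$ and $q^2=32$.

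In both cases $|\Out(L)|=p$, so $G=\Aut(L)$. Conversely, in these two groups $C_L(Z)=T$ is cyclic of order $p^2$ for $Z=\Omega_1(T)$. So $C_G(Z)=S$ has order $p^3$. It is non-abelian, as the field automorphism has fixed point group $\Sym(3)$ or ${}^2\B_2(2)$.
\end{proof}

In the next four lemmas $p=3$.

\begin{lemma}\label{L34}
If $L=\PSL_3(4)$, then $G$ occurs if and only if $G/L\cong3$ or $\Sym(3)$. In this case $n=1$ and $Z$ is not weakly closed in $Q$.
\end{lemma}

\begin{proof}
We have $\Out(L)\cong2\times\Sym(3)$, with centre generated by the graph-field automorphism $u$. As $|T|=9$, we may suppose that $G\ge L^*=\PGL_3(4)$. Then $C_{L^*}(Z(S))=S\cong3^{1+2}_+$, and $G$ occurs if and only if $C_G(S)=Z(S)$. An element of $C_G(S)\setminus Z(S)$ lies outside $L^*$ and centralizes $L^*/L$, so its existence implies that $u\in G$. Conversely, $u$ centralizes $\PGU_3(2)$, which contains a conjugate of $S$. So $G$ occurs exactly when $u\notin G$. Finally, $T\le Q$ and $L$ has just one class of elements of order $3$.
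\end{proof}

\begin{lemma}\label{width1}
If $L$ is $\Sp_6(2)$, $\Omega_8^-(2)$ or ${}^3\D_4(2)$, then $G$ occurs if and only if $G=L$. In this case $n=1$ and $C_L(Z)/Q\cong\SL_2(3)$.
\end{lemma}

\begin{proof}
In the classical cases take $z$ of order $3$ with a $6$-dimensional commutator space on the natural module. Then $C_L(z)\cong\GU_3(2)$, which has generalized Fitting subgroup $3^{1+2}_+$ with quotient $\SL_2(3)$. We have $\Out(\Sp_6(2))=1$. The centralizer of $z$ in $\Aut(\Omega_8^-(2))=\mathrm O_8^-(2)$ is $\GU_3(2)\times2$, so this group does not occur.

In ${}^3\D_4(2)$, $N_L(Z(T))$ has characteristic $3$ and shape $3^{1+2}_+{:}\GL_2(3)$ \cite{Atlas}. So $L$ occurs. If $\Aut(L)=L.3$ occurs, then $|Q|\le3^4$ and so $Q=Q\cap L$. But then $S/Q$ has order $9$ and embeds in $\Out(Q)\cong\GL_2(3)$, a contradiction.
\end{proof}

\begin{lemma}\label{SU3s}
If $L$ is $\PSU_6(2)$, $\F_4(2)$ or ${}^2\E_6(2)$, then $G$ occurs, $Q\le L$ and $n=2$, $2$ or $3$ respectively.
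\end{lemma}

\begin{proof}
Let $\bA$ be the adjoint algebraic group and $L^*=\bA^\sigma$, so that $|\Aut(L):L^*|=2$. There is a maximal torus $\bT$ of $\bA$ on which $\sigma$ acts as $t\mapsto t^{-2}$. Let $\gamma$ be the middle simple root in type $\A_5$ and the simple root with $m_i=3$ otherwise. Let $Z\le\bT^\sigma$ be the subgroup of order $3$ on which all the other simple roots are trivial. Then $\bC=C_\bA(Z)^\circ$ has $k=2$, $2$ or $3$ simple components $\bK_i$, all of type $\A_2$. In the extended diagram $\gamma$ is joined to exactly one node of each $\bK_i$. Hence $\bK_i\cong\SL_3$ and $Z(\bK_i)=Z$. As $\sigma$ interchanges opposite root subgroups, $K_i=\bK_i^\sigma\cong\SU_3(2)$, which has shape $3^{1+2}_+{:}\Q_8$. Set $K=K_1\cdots K_k$. Since $C_\bA(Z)/\bC$ is a $3$-group, $K=O^{2'}(C_L(Z))$ is normal in $C_G(Z)$. The group $U=O_3(K)$ is extraspecial of order $3^{1+2k}$.

We claim that $C_G(K)=Z$ implies $F^*(C_G(Z))=U$. As $K$ is soluble with $F(K)=U$, the components and the nilpotent normal $3'$-subgroups of $C_G(Z)$ centralize $K$. So $Q=F^*(C_G(Z))$ is a $3$-group. Let $R\in\Syl_2(K)$. Then $[Q,R]\le U$, and so $Q=UC_Q(R)$. The $R$-module $U/Z$ is a sum of $k$ pairwise non-isomorphic absolutely irreducible modules. Hence the $3$-group $C_Q(R)$ centralizes $U/Z$. By the Three Subgroup Lemma it centralizes $[U,R]=U$. Thus $C_Q(R)\le C_G(K)=Z$, and the claim holds.

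Let $x\in C_{L^*}(K)$. Then $x$ normalizes each $\bK_i$ and centralizes its centre, so induces an inner automorphism on $\bK_i$. This automorphism is trivial, as $K_i$ is an irreducible subgroup of $\SL_3$. In type $\A_5$ we have $C_\bA(Z)=\bC$, and otherwise $\bT\le\bK_1\cdots\bK_k$. In either case $x\in Z(\bC)^\sigma=Z$. By the claim, $(L^*,Z)$ is an extraspecial pair. In particular, $C_{L^*}(Z)$ contains a Sylow $3$-subgroup of $L^*$.

If $C_G(K)>Z$, then $C_{\Aut(L)}(K)=Z\times\langle t\rangle$ for an involution $t\notin L^*$. So $t$ centralizes $C_{L^*}(Z)$, and hence a Sylow $3$-subgroup of $L^*$. For $\PSU_6(2)$ and ${}^2\E_6(2)$ this contradicts $\Out(L)\cong\Sym(3)$. For $\F_4(2)$ it contradicts $C_L(t)\cong{}^2\F_4(2)$ \cite{Atlas}. Therefore $C_G(K)=Z$ and the claim applies.
\end{proof}

\begin{lemma}\label{O8}
If $L=\Omega_8^+(2)$, then $G$ occurs if and only if $G/L\cong3$ or $\Sym(3)$. In this case $n=2$ and $Z$ is not weakly closed in $Q$.
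\end{lemma}

\begin{proof}
The condition is necessary by Lemma~\ref{GF2}. If it holds, then $G$ embeds in $\F_4(2)$ with index prime to $3$ \cite{Atlas}. By Lemma~\ref{SU3s}, $Z=Z(S)$ has order $3$, and $C_G(Z)$ has a self-centralizing normal extraspecial subgroup $U$ of order $3^5$ with $|S:U|=3$. By Lemma~\ref{GF2}, $C_L(Z)\cong\GU_3(2)\times3$, so $S$ is not normal in $C_G(Z)$. Thus $Q=U$ and $Q\cap L=3^{1+2}_+\times3$. The product of a non-central element of the first factor and a generator of the second has a commutator space of dimension $4+2=6$ on the natural module. It is therefore conjugate to a generator of $Z$.
\end{proof}

\begin{lemma}\label{occurs}
An almost simple group occurs if and only if it is in Table~{\rm\ref{T1}} or Table~{\rm\ref{T2}}. The width is as stated there.
\end{lemma}

\begin{proof}
By Lemma~\ref{list}, we need only consider the socles in Theorem~\ref{PT}. Cases (i), (ii) and (v) are settled by Lemma~\ref{spor} and Lemmas~\ref{defining} to~\ref{O8}. Suppose that $G$ occurs in one of the other cases. In case (iii), $(p,q)\ne(3,2)$ as $L$ is simple, so Lemma~\ref{reg}(ii) holds and $T\le Q$. Then $|T'|\le p$ gives $(q-\epsilon)^{p-1}\le p^3$. Hence $L\cong\PSL_3(4)$ and Lemma~\ref{L34} applies. For the alternating groups, $\M_{11}$, $\J_3$, $\Th$ and ${}^2\F_4(2)'$ we have $Q\le L$, and Lemmas~\ref{alt} and~\ref{spor} show that $Q$ is not extraspecial. Finally, if $L=\PSU_9(2)$, then the proof of Lemma~\ref{GF2} shows that $\hat z$ has three eigenspaces of dimension $3$. So $Q$ contains the image of $O_3(\SU_3(2))^3$, whose derived group has order $9$. This is a contradiction.
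\end{proof}

\section{The fusion of $Z$ in $Q$}

Let $G$ be in Table~\ref{T1} or Table~\ref{T2}. Lemmas~\ref{L34} and~\ref{O8} describe the fusion when $L$ is $\PSL_3(4)$ or $\Omega_8^+(2)$. When $L$ is $\SL_2(8)$ or ${}^2\B_2(32)$, the group $Q\cap L$ is cyclic and so $Z$ is weakly closed in $Q$. In all other cases $Q\le L$ and $Z=Z(T)$. Then $Z^G=Z^L$, and in the next two proofs we may assume that $G=L$.

\begin{lemma}\label{notwc}
If $G$ is in Table~{\rm\ref{T1}}, then $Z$ is not weakly closed in $Q$.
\end{lemma}

\begin{proof}
Consider the following condition.
\begin{equation}\tag{$*$}
T\text{ has a normal subgroup }V\text{ of order }p^2\text{ with }N_L(V)\not\le N_L(Z(T)).
\end{equation}
Such a subgroup $V$ contains $Z$ and centralizes $Q/Z$. It therefore induces inner automorphisms on $Q$, and so $V\le QC_G(Q)=Q$. Thus $(*)$ implies the lemma. Clearly $(*)$ holds in $L$ if it holds in a subgroup of index prime to $p$.

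For the groups of Lie type in characteristic $p$ in Table~\ref{T1}, there is a long simple root $\alpha$ which is fixed by the symmetry defining $L$ and is not orthogonal to the highest root $\beta$. The product of the root subgroups for $\beta$ and $\beta-\alpha$ is normal in $T$ and is a natural module for the group $\SL_2(p)$ belonging to $\alpha$. So $(*)$ holds. In $\POm_8^+(3)$ this product is invariant under the graph automorphisms, so $(*)$ holds also in $\POm_8^+(3){:}\Sym(3)$.

By \cite{Atlas}, there is a maximal subgroup $N_L(V)\ne N_L(Z)$ as in $(*)$ for $\M_{12}$, $\Fi_{24}'$ and $\M$ when $p=3$; for $\Ru$, $\Th$, $\HN$ and $\M$ when $p=5$; for $\He$ and $\M$ when $p=7$; and for $\M$ when $p=13$. We also have the following inclusions of index prime to $p$:
\begin{align*}
p=3:\quad&\PSL_3(3)<{}^2\F_4(2)',\quad\PSL_4(3)<\F_4(2),\quad\Omega_7(3)<\Fi_{22}<{}^2\E_6(2),\\
&\POm_8^+(3){:}\Sym(3)<\Fi_{23}<\B;\\
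p=5:\quad&\G_2(5)<\Ly,\quad\HN<\B;\\
p=7:\quad&\PSL_3(7)<\ON,\quad\He<\Fi_{24}'.
\end{align*}

This leaves $\HN$ with $p=3$. There are two classes of elements of order $3$, and a character of degree $133$ takes the value $-2$ on the $3$-central class and $7$ on the other. If $Z$ were weakly closed in $Q\cong3^{1+4}_+$, the sum of this character over $Q$ would be $133-4+240\cdot7=1809$. This is not divisible by $3^5$.
\end{proof}

\begin{lemma}\label{wc}
If $G$ is in Table~{\rm\ref{T2}}, then $Z$ is weakly closed in $Q$.
\end{lemma}

\begin{proof}
For $\PSU_m(p)$ and $\PSp_{2m}(p)$, we lift $Q$ to the linear group. Then $Z$ is the group of transvections with some isotropic centre $\langle v\rangle$, and $[v^\perp,Q]\le\langle v\rangle$. A transvection $t$ with centre $\langle w\rangle\ne\langle v\rangle$ has $[v^\perp,t]=\langle w\rangle$, and so $t\notin Q$.

For the other groups we use Lemma~\ref{degree}. Part (ii) applies to the $6$-dimensional $\GF(2)$-module for $\Sp_6(2)$ and the $112$-dimensional $\GF(2)$-module for $\J_4$, where the bounds are $8$ and $120$. It also applies to $\PSU_6(2)$, $\HS$, $\McL$, $\Co_3$ and $\Co_2$. These have faithful rational characters of degree $22$ or $23$, while the bound is $24$ for both $(p,n)=(3,2)$ and $(p,n)=(5,1)$. Finally, by Lemma~\ref{width1} and Table~\ref{T3}, part (iii) applies to the $8$-dimensional orthogonal modules for $\Omega_8^-(2)$ and ${}^3\D_4(2)$, and to the $24$-dimensional rational module for $2.\Co_1$.
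\end{proof}

\section{The action of $Z$ on $O_{p'}(G)$}

\begin{lemma}\label{fpf}
Suppose that $(L,p)$ is in Table~{\rm\ref{T2}}. There is a non-zero $L$-module $W$ over a finite field of characteristic $s\ne p$ with $C_W(Z)=0$ if and only if $L$ is $\PSU_3(p)$, $\PSp_4(p)$, $\SL_2(8)$, $\Sp_6(2)$, ${}^2\B_2(32)$ or $\HS$.
\end{lemma}

\begin{proof}
We begin with existence. The group $\PSU_3(p)$ has a character of degree $p(p-1)$ with value $-p$ on $Z^\#$ \cite{SF}. The group $\PSp_4(p)$ has a character $\theta_{10}$ of degree $p(p-1)^2/2$ with value $-p(p-1)/2$ on $Z^\#$ \cite{Sr}. We reduce these modulo any prime $s\ne p$. For $\SL_2(8)$, $\Sp_6(2)$ and ${}^2\B_2(32)$ we take the natural module. For $\HS$ we take the irreducible $20$-dimensional $\GF(2)$-module \cite{MOAT} and use Lemma~\ref{degree}(i).

Now suppose that $W$ exists for one of the other groups. We extend the field whenever this is convenient. By coprime action, $Z$ has no non-zero fixed vector on any $Z$-invariant section of $W$.

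\medskip\noindent\emph{The groups of width at least $2$.}
If $E$ is a non-cyclic elementary abelian $p$-subgroup, then $W$ is the sum of the fixed spaces of the hyperplanes of $E$. So some hyperplane of $E$ contains no conjugate of $Z$. In $\PSp_{2m}(p)$, with $m\ge3$, let $E$ be generated by the transvections with centre in a fixed totally isotropic $3$-space. In $\PSU_m(p)$, with $m\ge4$, use a totally isotropic $2$-space. Then $E$ is the space of symmetric $3\times3$ or hermitian $2\times2$ matrices, and the matrices of rank $1$ are transvections. The restriction of a linear functional on $E$ to the matrices $vv^{\mathrm t}$ or $v\bar v^{\mathrm t}$ is a ternary quadratic form or a binary hermitian form in $v$. Such a form has a non-trivial zero. So every hyperplane contains a conjugate of $Z$, a contradiction.

For $p=3$, each of $\PSU_6(2)$, $\McL$, $\Co_3$, $\Co_2$ and $\Co_1$ contains $H\cong\PSU_4(3)$ \cite{Atlas}. It suffices to show that a transvection subgroup $Y$ of $H$ is conjugate to $Z$. In the first four groups a Sylow $3$-subgroup of $H$ has index at most $3$ in a Sylow $3$-subgroup of $L$. It is therefore normal in that subgroup, and its centre is conjugate to $Z$. In $2.\Co_1$, both $Y$ and $Z$ have an $18$-dimensional commutator space on the $24$-dimensional module, by Lemma~\ref{degree}(i). This dimension determines the class of a subgroup of order $3$ \cite{Atlas}.

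\medskip\noindent\emph{The groups $\Omega_8^-(2)$ and ${}^3\D_4(2)$.}
Both contain $\SL_2(8)$. Cubes of elements of order $9$ are $3$-central \cite{Atlas}, so we may assume that $Z\le\SL_2(8)$. As $Z$ is inverted in $\SL_2(8)$, each composition factor of $W$ for this subgroup has even dimension. If $s$ is odd, the only absolutely irreducible module of even dimension has dimension $8$ and character value $-1$ on $Z^\#$ \cite{Atlas,MOAT}, and so has fixed vectors. Hence $s=2$.

By Steinberg's restriction theorem, we may suppose that $W$ is a restricted irreducible module for the algebraic group $\bG$ of type $\D_4$. As $\bG$ is simply laced, Premet's theorem \cite{Premet} says that $W$ has the same set of weights as the irreducible module in characteristic $0$ with the same highest weight. This set contains either $0$ or all the weights of one of the three $8$-dimensional modules. By Lemma~\ref{degree}(i), $Z$ has fixed vectors on each of these three modules. So some weight of $W$ is trivial on $Z$, a contradiction.

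\medskip\noindent\emph{The groups $\McL$, $\Co_3$, $\Co_2$ and $\Co_1$ with $p=5$.}
A Sylow $5$-subgroup of $\McL$ has index at most $5$ in a Sylow $5$-subgroup of $L$. So, as above, we may assume that $L=\McL$. The elements of order $5$ which are not $5$-central have centralizer of order $25$. Hence $Z$ lies in subgroups $3^{1+4}_+.2.\Sym(5)$ and $C_L(t)\cong2.\Alt(8)$, where $t$ is an involution. Lemma~\ref{HH} applied to the first subgroup gives $s=3$. As $t$ is not central in $L$, $C_W(t)$ is a non-zero module for $\Alt(8)$, and so for $\Alt(7)$. Elements of order $5$ are rational in $\Alt(7)$ and have no fixed vectors on $C_W(t)$. So all its composition factors for $\Alt(7)$ have dimension divisible by $4$. But the irreducible $3$-modular degrees of $\Alt(7)$ are $1$, $6$, $10$, $13$ and $15$ \cite{MOAT}.

\medskip\noindent\emph{The group $\J_4$.}
By \cite{Atlas}, $L$ has one class of elements of order $3$, and $Z$ commutes with such an element $x$. We have $C_L(x)\cong6.\M_{22}$, and this lies in a subgroup $2^{1+12}.3.\M_{22}$ of characteristic $2$. Lemma~\ref{HH} gives $s=2$. Now $T$ lies in a subgroup $\PSU_3(11)$. By \cite{MOAT}, the only irreducible $2$-modular character of this subgroup for which $Z$ has no fixed vectors has degree $110$, and it takes the value $2$ on elements of order $3$. So $\dim W=110k$ for some $k\ge1$, and the Brauer character of $W$ has value $2k$ on all elements of order $3$. For an elementary abelian group $A$ of order $9$ containing $x$, we obtain
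$$\dim C_W(x)=38k\quad\text{and}\quad\dim C_W(A)=14k.$$
The composition factors of $C_W(x)$ under $C_L(x)$ are $\M_{22}$-modules on which an element of order $11$ has no fixed vectors. By \cite{MOAT} they all have dimension $10$, and an element of order $3$ fixes a $4$-space in each. Hence $14k=\frac4{10}\cdot38k$, our final contradiction.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~{\rm\ref{MT}}]
By Lemma~\ref{core}, $O_{p'}(G)=1$, and by hypothesis $Z$ is not normal in $G$. If $O_p(G)\ne1$, then Lemma~\ref{affine} gives (i). Otherwise $G$ is almost simple by Lemma~\ref{simple}, and Lemmas~\ref{occurs} and~\ref{wc} give (ii). The converse follows from Lemmas~\ref{affine}, \ref{occurs} and~\ref{notwc}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{WT}}]
By Lemma~\ref{core}, $N$ is nilpotent, $C_N(Z)=1$ and $\ov G=G/N$ satisfies the hypothesis. If $\ov Z$ is normal in $\ov G$, then the Frattini argument gives (i). Otherwise $O_p(\ov G)=1$ by Lemma~\ref{affine}, and Lemmas~\ref{simple}, \ref{occurs} and~\ref{notwc} give (ii). Every group in Table~\ref{T2} satisfies the hypothesis by Lemmas~\ref{occurs} and~\ref{wc}.

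Suppose that (ii) holds and $N\ne1$. A minimal normal subgroup of $G$ in $Z(N)$ is a $\ov G$-module on which $Z$ has no non-zero fixed vectors, so Lemma~\ref{fpf} restricts the socle as stated. Conversely, let $X$ be in Table~\ref{T2} with one of the six listed socles $L$, and let $W$ be induced to $X$ from the module in Lemma~\ref{fpf}. As $Z^X=Z^L$, we have $C_W(Z)=0$. So the centralizer of $Z$ in $G=W{:}X$ is $C_X(Z)$. By Lemma~\ref{core}, $G$ satisfies the hypothesis with $N=W$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{PT}}]
The list is complete by Lemma~\ref{list}, and by Lemma~\ref{charp}(ii) it contains the socle of every almost simple group with a large $p$-subgroup.

In case (i), $L$ has parabolic characteristic $p$ by the Borel--Tits theorem, and $O_p(N_L(Z(T)))$ is large unless $L\cong\G_2(3^a)$ \cite[Introduction]{MSS}. In cases (ii) and (v), a suitable group with socle $L$ has a large subgroup by Lemmas~\ref{charp}(iii) and~\ref{occurs}. Case (iii) follows from Lemmas~\ref{reg} and~\ref{L34}. In case (iv), Lemmas~\ref{charp} and~\ref{alt} show that $L$ has parabolic characteristic $p$, and that it has a large subgroup if $p^a=9$. Lemma~\ref{spor} provides large subgroups in case (vi), except in $\PSU_9(2)$.

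Let $L=\PSU_9(2)$ and $p=3$. The group $T$ is an extension of the diagonal subgroup, of order $3^7$, by $3\wr3$ acting faithfully, and a $9$-cycle acts uniserially. So $Z(T)=\langle z\rangle$ has order $3$, and $\hat z$ has three eigenspaces of dimension $3$. The image $K$ of $\SU_3(2)^3$ has characteristic $3$ and is normal of $3$-power index in $C_L(z)$. Hence $L$ has parabolic characteristic $3$ by Lemma~\ref{charp}(i).

It remains to exclude a large subgroup $Q\le S$ in an almost simple group $G$ with one of the omitted socles. We use Lemma~\ref{charp}(ii). If $L=\G_2(3^a)$, then $Z(S)$ contains a long and a short root element. Their centralizers generate $L$, so $L$ normalizes $Q$, which is impossible. In the other two cases $Z(T)=\langle z\rangle\le Z(Q)$ and $Q\le O_p(C_G(z))$. If $L$ is alternating with $p^a>9$, then $Q$ centralizes a $p$-cycle $y$ by Lemma~\ref{alt}. If $L=\PSU_9(2)$, then $[K,Q]$ is a $3$-group. So $Q$ normalizes each of the three factors $\SU_3(2)$ of $K$, and centralizes a generator $y$ of the centre of one of them. In both cases $y\in C_G(Q)=Z(Q)$, and therefore $C_G(y)$ has characteristic $p$. However, $C_G(y)$ has a component $\Alt(m-p)$ or $\SU_6(2)$. This contradiction completes the proof.
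\end{proof}

\end{document}
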